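\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\agm}{agm}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
\LARGE The Spectral Gap and the Classical Limit\\[.1in]
for Singly Polarized Gravity Waves\\[.1in]
with Planar or Cylindrical Symmetry\\[.2in]
\large Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Neville imposed a single-polarization constraint on spin networks with planar
or cylindrical symmetry and found its zero eigenvectors. This paper locates
every non-zero eigenvalue to within a bounded number of levels, uniformly in
the spins, and finds the gap above zero. For equal spins $L$ the gap is
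asymptotic to $\pi L/(2\ln L)$. The same results hold for the squared volume
operator. The paper also settles Neville's question whether the constraint is
compatible with a sharp volume in the classical limit. For exact solutions it
is not: asymptotically their volume fluctuates by at least 30 percent. For
approximate solutions it is. The smallest possible relative error is of order
$L^{-2/3}$, and I determine the coefficient. The second, non-local constraint
is not treated.\\[.1in]
PACS categories: 04.60.Pp, 04.30.-w, 03.65.Sq

\section{Introduction}

In two papers, Neville set up a kinematic Hilbert space for spin networks with
planar or cylindrical symmetry \cite{N1} and then restricted the wave to one
polarization \cite{N2}. At each vertex the transverse holonomies are spanned by
products $Y_{L_xm_x}Y_{L_ym_y}$ of spherical harmonics. The transverse triads
act as the $X$ and $Y$ components of two commuting integer spins $\vec S^x$ and
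$\vec S^y$. Apart from a dimensional constant, the polarization constraint and
the (signed) square of the transverse volume are
\begin{equation}\label{ops}
\begin{aligned}
C&:=E^{xy}=S^x_XS^y_X+S^x_YS^y_Y,\\
Q&:=(V_2)^2=S^x_XS^y_Y-S^x_YS^y_X .
\end{aligned}
\end{equation}
The main result of \cite{N2} is that $C$ and $Q$ have the same spectrum, and
that $C\psi=0$ has $2\max(L_x,L_y)+1$ independent solutions, which can be
written down.

That result leaves two questions open. The first is how far the kernel lies
from the rest of the spectrum. Neville shows that $\av{C^2}=0$ is equivalent to
$C\psi=0$, but without a gap, a small value of $\av{C^2}$ says nothing about the
distance from a solution. The second question closes his paper. The operators
$C$ and $Q$ do not commute, yet he expects that at large spin some states are
approximate eigenstates of both.

A single spin $S$ is a useful guide; it is a limiting case of the problem.
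Replace $C$ by $S_X$ and $Q$ by $S_Y$. The smallest positive eigenvalue is 1 if
the dimension is odd and $1/2$ if it is even. The state with $S_X=0$ is spread
around a whole great circle, so $S_Y$ is far from sharp. To make $S_Y$ sharp one
must allow $S_X$ to fluctuate. For the best such compromise the sum of the two
variances grows as $S^{2/3}$ \cite{He,DSW}.

The gravitational problem is harder, because it has three parameters, $L_x$,
$L_y$ and $m_x+m_y$. For some of their values the classical orbit $C=0$ runs
into an unstable fixed point, and the levels crowd together. Estimates must
therefore be uniform in all three. I prove the following.
\begin{enumerate}
\item Every eigenvalue obeys a quantization rule whose error is bounded by an
absolute constant. Near zero the level spacing is an arithmetic-geometric mean
(Theorem~\ref{levels}).
\item With $P_0=\sqrt{(2L_x+1)(2L_y+1)}$, the smallest positive eigenvalue obeys
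\[
\frac{\pi P_0}{2\lmin}=\ln\frac{P_0^2}{1+|L_x-L_y|}+O(1),
\]
and there is an explicit lower bound for all spins (Theorem~\ref{gap}).
\item In the limit of large blocks (defined below), exact solutions have
$\av{V_2^2}/\av{V_2}^2\ge 2\Gamma(5/4)^2/\Gamma(3/4)^2$, where $V_2=|Q|^{1/2}$.
The constant is the best possible (Theorem~\ref{exact}).
\item The least relative error with which a state can satisfy both $C=0$ and
$Q=q$ is asymptotic to $\Theta^{1/2}(L_x^{-2}+L_y^{-2})^{1/3}$, where
$\Theta\approx0.57$ is the ground state energy of a quartic oscillator
(Theorem~\ref{best}).
\end{enumerate}

The closest earlier results are these. Neville estimated the eigenvalues of $Q$
by a WKBJ method \cite{N1}. After a rotation of one spin, $C$ is a multiple of
the two-axis two-spin Hamiltonian of quantum optics. Pan et al.\ \cite{Pan}
reduced its eigenvalue problem to Bethe equations and solved examples
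numerically. For the tetrahedron of the full theory, Bianchi and Haggard
\cite{BH} used Bohr--Sommerfeld quantization to relate the smallest volume to
the classical period at zero volume and to the parity of the dimension. The
same mechanism operates here. Logarithmic crowding of levels at an unstable
point is also well known, both in spin models \cite{LH} and, rigorously, for a
fixed one-dimensional Hamiltonian \cite{CP}. To my knowledge none of this work
gives error bounds uniform in the parameters of \eq{ops}, or the four results
above.

Section two treats the spectrum, section three the exact solutions, and section
four the approximate ones. The constants implied by $O(\cdot)$ are absolute
unless I say otherwise.

\section{Spectrum of the One-Polarization Constraint}

Both operators conserve $L_x$, $L_y$ and $M=m_x+m_y$ (Neville's $2F$). I call a
subspace with these three numbers fixed a \emph{block}. Exchanging $x$ with
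$y$, or reversing both $m$'s, preserves $C$ and reverses $Q$. If either spin is
zero, both operators vanish. I therefore take $L_x\ge L_y\ge1$ and $M\ge0$, and
put
\begin{gather*}
\Delta=L_x-L_y,\qquad \alpha=M+\Delta,\qquad \beta=|M-\Delta|,\\
n=\min(2L_y,\,L_x+L_y-M),\qquad N=n+1 .
\end{gather*}
The block has dimension $N$. Label its states by $k=L_y-m_y=0,\dots,n$. The
recurrence relations of \cite{N2} become
\begin{equation}\label{rec}
\begin{aligned}
2(C\psi)_k&=b_k\psi_{k-1}+b_{k+1}\psi_{k+1},\\
2(Q\psi)_k&=ib_k\psi_{k-1}-ib_{k+1}\psi_{k+1},\\
b_k^2&=k(k+\alpha)(N-k)(N-k+\beta).
\end{aligned}
\end{equation}
Thus $Q=UCU^{-1}$ with $U=\diag(i^k)$, which is Neville's lemma. Conjugation by
$\diag((-1)^k)$ reverses both operators. The spectrum in a block is simple and
symmetric about zero, and contains zero exactly when $N$ is odd. Denote the
positive eigenvalues by $\lambda_1<\lambda_2<\cdots$, and put
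\[
\nu_j=j\quad(N\text{ odd}),\qquad \nu_j=j-\tfrac12\quad(N\text{ even}).
\]

Counting both signs of $M$, there are $2\Delta+1$ blocks with $N=2L_y+1$, and
two blocks of each dimension $1,\dots,2L_y$. Hence $2\Delta+1+2L_y=2L_x+1$ blocks
have odd dimension. This confirms the count that Neville inferred from
examples. I will also need
\[
P:=\sqrt{(N+\alpha)(N+\beta)},\qquad P^2=P_0^2+\max(0,\Delta^2-M^2).
\]

The first step is to remove the coefficients $b_k$ from the recurrence. For
$x>-1$ define the Wallis integral
\[
h(x)=\sqrt{2/\pi}\int_0^{\pi/2}\sin^x\!\varphi\,d\varphi .
\]
It is decreasing and log-convex, with $h(0)^2=\pi/2$ and $h(x-1)h(x)=1/x$. For
$x\ge0$ we have $h(x)h(x+1)\le h(x)^2\le h(x-\frac12)h(x+\frac12)$, that is,
\begin{equation}\label{hb}
x+\tfrac12\le h(x)^{-2}\le x+1 .
\end{equation}
The ratio $h(x)/h(x+1)$ is decreasing, and equals $\pi/2$ at $x=0$ and $4/\pi$
at $x=1$. Now set
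\[
w_k=h(k)\,h(k+\alpha)\,h(n-k)\,h(n-k+\beta),\qquad T=\sum_{k=0}^nw_k .
\]
The sequence $w_k$ is log-convex, hence convex, and its maximum $w_*$ occurs at
an end. Since $w_{k-1}w_k=b_k^{-2}$, the substitution $\psi_k=\sqrt{w_k}\,y_k$
turns $C\psi=\lambda\psi$ into
\begin{equation}\label{string}
y_{k+1}+y_{k-1}=2\lambda w_ky_k,\qquad y_{-1}=y_N=0 .
\end{equation}
In particular, for odd $N$ the zero eigenvector is
\begin{equation}\label{zero}
\psi_k\propto(-1)^{k/2}\sqrt{w_k}\quad(k\text{ even}),\qquad
\psi_k=0\quad(k\text{ odd}).
\end{equation}

The sum $T$ plays the role of half the classical period. Let $\agm$ denote the
arithmetic-geometric mean, which is increasing in both arguments, and put
\[
A=\agm\Bigl(P,\sqrt{(\alpha+1)(\beta+1)}\Bigr).
\]

\begin{lemma}\label{weights}
For all integers $n\ge1$ and $\alpha,\beta\ge0$,
\[
w_*\le\frac3P,\qquad w_*\le\frac{\pi T}{2\ln N},\qquad T=\frac\pi A+O(w_*).
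\]
If $\alpha,\beta\ge1$, then also $T\le\pi/\agm(P,\sqrt{\alpha\beta})$.
\end{lemma}

\begin{proof}
Use \eq{hb} together with $n+\frac12\ge\frac34N$ and $N(\alpha+1)\ge N+\alpha$.
This gives $w_0\le4\sqrt\pi/(3P)<3/P$. By log-convexity
$h(k+\alpha)/h(\alpha)\ge h(k)/h(0)$, so
\[
\frac{w_k}{w_0}\ge\frac{h(k)^2}{h(0)^2}\ge\frac2{\pi(k+1)},\qquad
T\ge\frac2\pi\,w_0\ln N .
\]
The same arguments apply to $w_n$, which proves the first two bounds.

For $a,p,p'>0$, the substitution $x/(a-x)=t^2/((a+p)p')$ gives
\begin{align}
\int_0^a\frac{dx}{\sqrt{x(x+p)(a-x)(a-x+p')}}
&=\int_0^\infty\frac{2\,dt}{\sqrt{(t^2+pp')(t^2+(a+p)(a+p'))}}\nonumber\\
&=\frac{\pi}{\agm\bigl(\sqrt{(a+p)(a+p')},\sqrt{pp'}\bigr)} ,\label{gauss}
\end{align}
the last step being Gauss's formula. Take $(a,p,p')=(N,\alpha,\beta)$. The
integrand is convex, and by \eq{hb} its value at $x=k+\frac12$ is at least $w_k$.
So $w_k$ is at most the integral over $[k,k+1]$. This proves the last claim.

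Now take $(a,p,p')=(n,\alpha+1,\beta+1)$, so that the integral is $\pi/A$. Put
$k'=\min(k,n-k)$. By \eq{hb}, for $1\le k\le n-2$ the integrand on $[k,k+1]$
equals $w_k(1+O(1/k'))$. Also by \eq{hb}, $w_k=O(w_*/\sqrt{k'})$. The errors
therefore sum to $O(w_*)$. The end cells and the remaining terms of $T$ are
$O(w_*)$ as well.
\end{proof}

\begin{theorem}\label{levels}
In every block, every positive eigenvalue of $C$ or $Q$ satisfies
\begin{gather}
\lambda_j\ge\frac{2\nu_j}T,\qquad
\left|\frac{\pi\nu_j}{\lambda_j}-T\right|\le(4\nu_j+2)\,w_*,\label{low}\\
\sum_{k=0}^n\arcsin\min(1,\lambda_jw_k)=\pi\nu_j+O(1).\label{all}
\end{gather}
Consequently, for fixed $j$ and $N\to\infty$, uniformly in $\alpha$ and $\beta$,
\begin{equation}\label{spacing}
\lambda_j=\nu_jA\,\bigl[1+O(j/\ln N)\bigr].
\end{equation}
\end{theorem}

Equation (\ref{spacing}) follows from \eq{low} and Lemma~\ref{weights}. The
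other two statements are proved with Pr\"ufer's phase method.

\begin{proof}[Proof of \eq{low}]
Let $\lambda>0$ and put $z_k=(-1)^{\lfloor k/2\rfloor}y_k$. The recurrence in
\eq{string} becomes
\[
z_{k+1}-z_{k-1}=(-1)^k\,2\lambda w_kz_k .
\]
Start from $z_{-1}=0$, $z_0=1$. Divide $[0,T]$ into consecutive intervals of
lengths $w_0,\dots,w_n$, and let $\sigma(t)=(-1)^k$ on interval $k$. Let a vector
$(u,v)$ start at $(1,0)$ and evolve by
\[
\dot u=0,\ \ \dot v=2\lambda u\quad(k\text{ even}),\qquad
\dot u=-2\lambda v,\ \ \dot v=0\quad(k\text{ odd}).
\]
At the end of interval $k$ its components are $z_k$ and $z_{k+1}$, with $u$ the
one of even index. Its polar angle obeys
\begin{equation}\label{pruefer}
\dot\phi=\lambda(1+\sigma\cos2\phi)\ge0,\qquad\phi(0)=0 .
\end{equation}
The derivative $\partial_\lambda\phi$ solves a linear equation whose source
$1+\sigma\cos2\phi$ is non-negative, and positive near $t=0$. So $\phi(T)$
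increases strictly with $\lambda$, starting from zero. The condition $z_N=0$
means $v(T)=0$ for odd $N$ and $u(T)=0$ for even $N$. Hence $\lambda_j$ is
determined by $\phi(T)=\pi\nu_j$.

From \eq{pruefer},
\[
\lambda_jT\ge\int_0^{\pi\nu_j}\frac{d\phi}{1+|\cos2\phi|}=2\nu_j .
\]
For the second inequality, let $\Sigma$ be the antiderivative of $\sigma$ that
vanishes at the midpoint of a shortest interval. Going outward from that
interval the lengths do not decrease, while the slope of $\Sigma$ alternates.
By induction, $\Sigma$ changes sign or vanishes on each interval, so
$|\Sigma|\le w_*$. Integration by parts gives
\[
\frac{\pi\nu_j}{\lambda_j}-T=\int_0^T\sigma\cos2\phi\,dt
=\bigl[\Sigma\cos2\phi\bigr]_0^T-\int_0^T\Sigma\;d(\cos2\phi).
\]
Since $\phi$ is monotone, the total variation of $\cos2\phi$ is $4\nu_j$. The
bound follows.
\end{proof}

Equation (\ref{all}) must also cover levels that have turning points inside the
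block. For these I use a lattice version of the estimate of Titchmarsh and
Hartman for convex potentials \cite{Tit}.

\begin{lemma}\label{count}
Let $c_k$ be a finite, positive, convex sequence, and let
\[
(Hy)_k=2c_ky_k-y_{k+1}-y_{k-1},
\]
with zero boundary values. The number of negative eigenvalues of $H$ is
$\pi^{-1}\sum_k\theta_k+O(1)$, where $\theta_k=\arccos\min(1,c_k)$.
\end{lemma}

\begin{proof}
Deleting the coupling between two neighbors changes the count by at most one.
A stretch with $c_k\ge1$ has $H\ge0$ and $\theta_k=0$. After at most three cuts
and a relabeling, it is therefore enough to treat a convex sequence
$1>c_1\ge\dots\ge c_\ell>0$.

Cut once more, just before the first $k_0\ge2$ with $k_0\theta_{k_0}\ge1$. (If
there is none, the initial part is the whole sequence.) The initial part has a
length $\ell'$ with $\ell'\theta_{\ell'}\le\pi/2$. There $\sum\theta_k\le\pi/2$, and
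$H\ge2\cos\theta_{\ell'}-2\cos(\pi/(\ell'+1))\ge0$. So this part can be ignored.

For $k\ge k_0$ let $y\ne0$ solve $y_{k+1}+y_{k-1}=2c_ky_k$ with $y_{k_0-1}=0$. Write
\[
(y_{k-1},y_k)=R_k\bigl(\sin(\phi_k-\tfrac12\theta_k),\,
\sin(\phi_k+\tfrac12\theta_k)\bigr),\qquad \phi_{k_0}=\tfrac12\theta_{k_0}.
\]
By the recurrence, $(y_k,y_{k+1})$ has the same form with $\phi_k$ replaced by
$\chi_k=\phi_k+\theta_k$. Changing $\theta_k$ to $\theta_{k+1}$ then gives
\[
\tan\phi_{k+1}=e^{d_k}\tan\chi_k,\qquad
d_k=\ln\frac{\tan\frac12\theta_{k+1}}{\tan\frac12\theta_k}
=\artanh c_k-\artanh c_{k+1},
\]
where $\phi_{k+1}$ is taken in the same quadrant as $\chi_k$. Thus
\begin{equation}\label{step}
\phi_{k+1}=\phi_k+\theta_k+\tfrac12d_k\sin2\chi_k+O(d_k^2).
\end{equation}
The angle $\phi_k+\frac12\theta_k$ passes a multiple of $\pi$ at each sign change
of $y$. By Sturm's theorem the desired count is $\phi_\ell/\pi+O(1)$. It remains
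to bound the sum of the last two terms in \eq{step}.

The sequence $\artanh c_k$ is convex, so $d_k\ge0$ is non-increasing. Convexity
of $c_k$ and the relation $d\ln\tan\frac12\theta=d\theta/\sin\theta$ give
\[
\theta_{k+1}-\theta_k\le d_k\le\frac{c_k-c_{k+1}}{1-c_k}\le\frac1{k-1}.
\]
Hence $\sum d_k^2=O(1)$. Put $a_k=d_k/\sin\theta_k$, which is non-increasing. Since
$(k_0-1)\sin\theta_{k_0}\ge1/\pi$, we have $a_{k_0}\le\pi$ and
$\sum a_kd_k\le2\pi$. Finally let $\omega_k=2\chi_k-\theta_k$. Then
$\omega_{k+1}=2\chi_k+\theta_k+O(d_k)$, and so
\[
2d_k\sin2\chi_k=a_k(\cos\omega_k-\cos\omega_{k+1})+O(a_kd_k).
\]
Summation by parts shows that the sum of the right side is $O(1)$.
\end{proof}

\begin{proof}[Proof of \eq{all}]
Take $c_k=\lambda_jw_k$ and $W=\diag(w_k)$. Then
$H=2W^{1/2}(\lambda_j-C)W^{1/2}$. By Sylvester's law of inertia, $H$ has as many
negative eigenvalues as $C$ has eigenvalues above $\lambda_j$, namely
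$N/2-\nu_j-1/2$. Apply Lemma~\ref{count} and use $\arccos=\pi/2-\arcsin$.
\end{proof}

Since the estimates are uniform, I can now minimize over the blocks. Let
$\lmin$ be the smallest positive eigenvalue for given spins, with $M$ arbitrary.

\begin{theorem}\label{gap}
For all integers $L_x\ge L_y\ge1$,
\begin{gather}
\lmin\ge\frac{P_0}{\pi+\ln\bigl(P_0^2/\max(1,\Delta)\bigr)},\label{gap1}\\
\frac{\pi P_0}{2\lmin}=\ln\frac{P_0^2}{1+\Delta}+O(1).\label{gap2}
\end{gather}
\end{theorem}

\begin{proof}
For $0<p\le P$, the quantity $\pi P/\agm(P,p)$ is twice the complete elliptic
integral $\mathbf K$ of complementary modulus $p/P$. The standard bounds
$\ln4\le\mathbf K+\ln(p/P)\le\pi/2$ \cite{DLMF} give
\begin{equation}\label{log}
\ln16\le\frac{\pi P}{\agm(P,p)}-\ln\frac{P^2}{p^2}\le\pi .
\end{equation}

If $\beta\ge1$, then $\alpha\beta\ge\max(1,\Delta)$, and \eq{low} with
Lemma~\ref{weights} gives
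\begin{equation}\label{blockgap}
\lambda_1\ge\pi^{-1}\agm\bigl(P_0,\sqrt{\max(1,\Delta)}\bigr).
\end{equation}
If $\beta=0$, then $N=2L_y+1$ is odd and $\lambda_1\ge2/T$. Replace $\beta$ by 1 and
$\alpha$ by $\max(\alpha,1)$, keeping $n$ fixed. Because $k$ and $n-k$ are not
both zero, this divides each $w_k$ by at most $(\pi/2)(4/\pi)=2$.
Lemma~\ref{weights}, applied to the new weights, gives \eq{blockgap} again. Now
\eq{gap1} follows from \eq{log}.

In any block with $N\ge2$, \eq{low} and Lemma~\ref{weights} give
\[
\frac{\pi}{2\lambda_1}\le\frac{\pi\nu_1}{\lambda_1}=\frac\pi A+O(1/P)
\le\frac\pi{\agm(P_0,\sqrt{1+\Delta})}+O(1/P_0).
\]
The block $M=\Delta+1$ has even dimension $2L_y$, with $P=P_0$ and
$(\alpha+1)(\beta+1)=4(1+\Delta)$. In that block
\[
\frac\pi{2\lambda_1}=\frac\pi{\agm(P_0,2\sqrt{1+\Delta})}+O(1/P_0).
\]
Applying \eq{log} to the last two displays proves \eq{gap2}.
\end{proof}

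For equal spins, $\lmin\sim\pi L/(2\ln L)$. For $L_x\ge2L_y$ and $L_y\to\infty$,
$\lmin\sim\pi\sqrt{L_xL_y}/\ln L_y$. The smallest non-zero transverse volume is
$\lmin^{1/2}$. If $\Pi$ projects onto the kernel of $C$, then for given spins
\[
\|\psi-\Pi\psi\|^2\le\av{C^2}/\lmin^2 .
\]
This is the quantitative form of Neville's equivalence between the averaged and
unaveraged constraints. Since $P_0\ge3$, the right side of \eq{gap1} has a positive
lower bound, so zero remains isolated when all spins are allowed.

\section{Volume of the Exact Solutions}

Write $V=V_2=|Q|^{1/2}$. The absolute value matters here: I will show that the
volume of an exact solution fluctuates even when orientation is ignored. The
starting point is an identity that follows at once from \eq{rec}:
\begin{equation}\label{rho}
C^2+Q^2=\rho^2,\qquad \rho=\diag(\rho_k),\qquad
\rho_k^2=\tfrac12(b_k^2+b_{k+1}^2).
\end{equation}
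On a solution of the constraint, therefore, $Q^2\psi=\rho^2\psi$.

\begin{theorem}\label{exact}
Consider all normalized solutions of $C\psi=0$ with finite $\av{V^2}$ that are
supported on blocks of dimension at least $N_0\ge3$. Superpositions of different
spins and different $M$ are allowed. Then
\[
\lim_{N_0\to\infty}\ \inf_\psi\frac{\av{V^2}}{\av V^2}
=r_*:=\frac{2\,\Gamma(5/4)^2}{\Gamma(3/4)^2}=1.094\ldots
\]
\end{theorem}

\begin{proof}
I will use the following remark twice. If each of a family of distributions has
$\av{V^2}\ge r\av V^2$, then so does any mixture of them, by Jensen's inequality.
Since $V$ preserves blocks, it is enough to treat the vector (\ref{zero}) in a
single block.

Take any sequence of odd-dimensional blocks with $n\to\infty$. Pass to a
subsequence on which $n/(n+\alpha)\to s$ and $n/(n+\beta)\to t$. Put
\begin{gather*}
R=n\sqrt{(n+\alpha)(n+\beta)},\qquad f(x)=x(1-x)(1-s+sx)(1-tx),\\
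\xi_k=(k+\tfrac12)(n-k+\tfrac12)/n^2,\qquad Z=\frac1n\sum_{k\ \rm even}Rw_k .
\end{gather*}
The probability of an even site $k$ is $Rw_k/(nZ)$. From \eq{rec},
\[
\|Q\|=O(R),\quad \rho_k^2/R^2=f(k/n)+o(1),\quad
\rho_{k+1}^2-\rho_k^2=O(R^2/n),
\]
uniformly in $k$. From \eq{hb}, $Rw_k=O(\xi_k^{-1})$, and $Rw_k-f(k/n)^{-1/2}\to0$
uniformly for $k/n$ in compact subsets of $(0,1)$.

(First case: $s=1$ or $t=1$.) Here $f$ has a double zero at an endpoint, so
$\int_0^1f^{-1/2}=\infty$ and $Z\to\infty$. Keeping only the middle half of the
block,
\[
\av{V^2}\ge\av{Q^2}/\|Q\|=\av{\rho^2}/\|Q\|\ge cR/Z
\]
for some $c>0$. On the other hand $Q^2\le\rho^2$, and the fourth root is operator
monotone, so $\av V\le\av{\rho^{1/2}}$. Neighboring weights differ by a factor of
at most $(\pi/2)^2$, so $w_k\rho_k=O(1)$. Therefore
\[
\av V\le\frac{R^{1/2}}{nZ}\sum_k(Rw_k)^{1/2}(w_k\rho_k)^{1/2}
=O\Bigl(\frac{R^{1/2}}{nZ}\sum_k\xi_k^{-1/2}\Bigr)=O(R^{1/2}/Z).
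\]
The ratio $\av{V^2}/\av V^2$ is at least a constant times $Z$, and diverges.

(Second case: $s,t<1$.) Now $Rw_k=O(\xi_k^{-1/2})$, with a constant depending on
$s$ and $t$. The ends of the block are then negligible, and the distribution of
$k/n$ tends to the normalized measure $dx/\sqrt f$. Since
$\|[Q,\rho^2]\|=O(R^3/n)$ and $Q^2\psi=\rho^2\psi$, induction gives
\[
Q^{2p}\psi=\rho^{2p}\psi+O_p(R^{2p}/n),\qquad p=1,2,\dots
\]
By polynomial approximation, the distribution of $Q^2/R^2$ tends to that of
$f(x)$ under $dx/\sqrt f$. Let $x_0$ be the point where $f$ is largest on $[0,1]$,
and put $Y=f(x)/f(x_0)$. The ratio in the theorem tends to
$\av{Y^{1/2}}/\av{Y^{1/4}}^2$.

Because $\ln f$ is strictly concave and the $x^4$ coefficient of $f$ is $st\ge0$,
we may write, with $x=x_0+u$,
\[
1-Y=au^2(1-\epsilon u-\delta u^2),\qquad a>0,\quad\delta\ge0 .
\]
Set $v=\sqrt a\,u(1-\epsilon u-\delta u^2)^{1/2}$, so that $Y=1-v^2$. Lagrange
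inversion gives
\[
u(v)=\sum_{m\ge1}\frac{v^m}{m\,a^{m/2}}\;[u^{m-1}]\,(1-\epsilon u-\delta u^2)^{-m/2},
\]
where $[u^{m-1}]$ extracts a Taylor coefficient. All roots of $f$ are real, so its
only critical points other than $x_0$ lie between roots, outside $[0,1]$, where
$f<0$. Hence $u(v)$ has no singularity in $|v|<1$, and the series converges there.

For odd $m$ the coefficient is a polynomial in $\epsilon^2$ and $\delta$ with
positive coefficients. The even part of $u'(v)$ is thus a power series in $v^2$
with non-negative coefficients. Since
$dx/\sqrt f\propto u'(v)\,dv/\sqrt{1-v^2}$, the distribution of $Y$ is a mixture
of the Beta distributions with densities proportional to
\[
Y^{-1/2}(1-Y)^{i-1/2},\qquad i=0,1,2,\dots
\]
For the $i$-th of these,
\[
\frac{\av{Y^{1/2}}}{\av{Y^{1/4}}^2}=\frac{\sqrt\pi}{\Gamma(3/4)^2}\,
\frac{\Gamma(i+5/4)^2}{\Gamma(i+1)\,\Gamma(i+3/2)} .
\]
This equals $r_*$ at $i=0$, and increases with $i$ because
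$(i+\frac54)^2>(i+1)(i+\frac32)$. So the mixture has ratio at least $r_*$.

When $s=t=0$, only $i=0$ occurs and the ratio tends to $r_*$. This happens for
$M=0$ with $L_y\to\infty$ and $L_x/L_y\to\infty$.
\end{proof}

The standard deviation of the volume is thus asymptotically at least
$\sqrt{r_*-1}\approx0.307$ times its mean. The best case is the single-spin limit
of the introduction. The symmetric choice $L_x=L_y$, $M=0$ falls under the first
case, where the relative fluctuation grows without bound. The restriction to
large blocks is needed: for $N=3$ and $\alpha=\beta$ one has $\rho_0=\rho_2$, and
the zero eigenvector of $C$ is an eigenvector of $V$.

\section{Approximate Solutions and the Classical Limit}

To obtain a sharp volume one must relax the constraint. For given spins, define
the least relative error $\varepsilon$ by
\[
\varepsilon^2=\inf_{\|\psi\|=1,\ q\ne0}\mathcal E(\psi,q),\qquad
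\mathcal E(\psi,q)=\frac{\|C\psi\|^2+\|(Q-q)\psi\|^2}{q^2},
\]
with $q$ real. A natural candidate is a product of spin coherent states pointing
along $X$ and $Y$. It has $\av Q=L_xL_y$ and $\av{C^2}=L_xL_y(L_x+L_y)/2$, so for
equal spins its relative error is of order $L^{-1/2}$. One can do better. Put
\begin{gather*}
\kappa=(L_x+\tfrac12)^{-2}+(L_y+\tfrac12)^{-2},\\
\Theta=\inf_{a\in\mathbb R}\ \inf_{\|\Phi\|_2=1}
\int_{-\infty}^\infty\Bigl(|\Phi'|^2+(\tfrac12t^2-a)^2|\Phi|^2\Bigr)dt .
\end{gather*}
This oscillator was introduced by Montgomery \cite{Mont}. It is known that
$\Theta>0$, and the published numerical value is $\Theta\approx0.57$ \cite{HP}. The
same number, to this accuracy, appears in the single-spin fit of \cite{DSW}.

\begin{theorem}\label{best}
As $L_y\to\infty$, uniformly in $L_x\ge L_y$,
\[
\varepsilon^2=(\Theta+o(1))\,\kappa^{2/3}.
\]
\end{theorem}

\begin{proof}
The operator $C^2+(Q-q)^2=\rho^2-2qQ+q^2$ preserves blocks, so $\psi$ may be taken
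in one block. By symmetry I may take $q>0$. Put $\psi_k=i^ku_k$ and $r_k=b_k/q$.
Extend $u_k$ by zero outside $0\le k\le n$, and $r_k$ by zero outside
$1\le k\le n$. Expanding the squares verifies the identity
\begin{equation}\label{form}
\mathcal E=\frac14\sum_k\Bigl[(1+r_k)^2|u_k-u_{k-1}|^2+(1-r_k)^2|u_k+u_{k-1}|^2\Bigr].
\end{equation}
Write $\eta=\kappa^{1/3}$.

(Upper bound.) In the block $M=0$, with $\zeta=k-N/2$,
\[
b_k^2=\bigl[(L_x+\tfrac12)^2-\zeta^2\bigr]\bigl[(L_y+\tfrac12)^2-\zeta^2\bigr].
\]
Fix $a$ and a normalized $\Phi\in C_c^\infty$. Choose $q=\frac14P_0^2(1-\eta a)$ and
$u_k\propto\Phi(\eta(\zeta+\frac12))$. This vector fits inside the block for
large $L_y$, since $\eta L_y\to\infty$. On its support,
$1-r_k=\eta(\frac12t^2-a)+O(\eta^2)$ with $t=\eta\zeta$, the constant depending on
$a$ and $\Phi$. So \eq{form}, divided by $\eta^2$, tends to the integral defining
$\Theta$. Hence $\limsup\varepsilon^2/\eta^2\le\Theta$.

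(Lower bound.) Suppose that $\mathcal E/\eta^2\to\Lambda<\infty$ along a sequence
of spins, blocks, states and values of $q$, with $\eta\to0$. I must show
$\Lambda\ge\Theta$.

Regard $b_k$ as a function $b(x)$ on $(0,N)$ and let $F=\ln(b/q)$. The four linear
factors of $b^2$ form two pairs, with sums $2L_x+1$ and $2L_y+1$. By convexity of
$x^{-2}$,
\[
-F''=\tfrac12\bigl[x^{-2}+(x+\alpha)^{-2}+(N-x)^{-2}+(N-x+\beta)^{-2}\bigr]\ge\kappa .
\]
If $F$ has two zeros $x_1,x_2$, then $F+\frac\kappa2(x-x_1)(x-x_2)$ is concave and
vanishes at both. It follows that $|F|\ge\frac\kappa2|(x-x_1)(x-x_2)|$ everywhere.
Otherwise $F\le0$, and $|F|\ge\frac\kappa2(x-x_0)^2$, where $x_0$ is the maximum
point. In either case there are real $x_0$ and $a$ such that, for every integer $k$,
\begin{equation}\label{parab}
|1-r_k|\ge1-\exp\bigl(-\eta\,|\tfrac12t_k^2-a|\bigr),\qquad t_k=\eta(k-x_0).
\end{equation}

Divide the $t$ axis into cells of width $\eta$ centered at the points $t_k$. Let
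$\Phi$ be linear on each cell, with $\Phi(t_k+\eta/2)=\eta^{-1/2}u_k$. Let
$\bar\Phi$ and $r$ be the step functions equal on cell $k$ to the average of $\Phi$
and to $r_k$. Then \eq{form} and the normalization read
\begin{gather}
\frac{\mathcal E}{\eta^2}=\int\Bigl[\tfrac14(1+r)^2|\Phi'|^2
+\eta^{-2}(1-r)^2|\bar\Phi|^2\Bigr]dt,\label{cont}\\
1=\|\bar\Phi\|_2^2+\tfrac14\eta^2\|\Phi'\|_2^2 .\nonumber
\end{gather}
Thus $\Phi$ is bounded in $H^1$, hence uniformly bounded, and
$\|\Phi-\bar\Phi\|_2\to0$.

Fix $K$ large. By \eq{parab}, the cells with $|\frac12t_k^2-a|>K$ contribute at
most $\Lambda/K^2+o(1)$ to $\|\bar\Phi\|_2^2$. If $|a|\to\infty$ on a subsequence, the
remaining cells would have total length tending to zero. They could not then
carry the rest of the norm. So $a$ is bounded, and the same estimate shows that
no norm escapes to infinity. On a subsequence, $a\to a_\infty$ and
$\Phi\to\Phi_\infty$ weakly in $H^1$, locally uniformly, and in $L^2$, with
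$\|\Phi_\infty\|_2=1$.

By \eq{parab} and Fatou's lemma, the second term of \eq{cont} has lower limit at
least $\int(\frac12t^2-a_\infty)^2|\Phi_\infty|^2$. For the first term, note that
$\|(1-r)\bar\Phi\|_2\to0$. On a further subsequence, $r\to1$ almost everywhere on
$\Omega=\{\Phi_\infty\ne0\}$. Off $\Omega$, the derivative $\Phi_\infty'$ vanishes
almost everywhere. Therefore
\[
\mathbf 1_\Omega\,\min\bigl(1,\tfrac12(1+r)\bigr)\,\Phi'\ \longrightarrow\ \Phi_\infty'
\quad\text{weakly in }L^2,
\]
and the first term has lower limit at least $\|\Phi_\infty'\|_2^2$. Adding the two
gives $\Lambda\ge\Theta$.
\end{proof}

For equal spins, $\varepsilon\approx0.95\,L^{-2/3}$ at large $L$. The states used for the
upper bound have $M=0$, a volume near the maximum, and a width of order $L^{2/3}$
in $m_x-m_y$. Since $\bigl||Q|-q\bigr|\le|Q-q|$ for $q>0$, their unsigned volume is at
least as sharp. Neville's expectation is therefore correct, but by
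Theorem~\ref{exact} it cannot be realized in large blocks within the kernel of
the constraint.

All of these results are kinematic. Classically, preservation of the
polarization condition in time produces a second constraint, and the two are
second class; Banerjee and Date solve the pair before quantizing \cite{BD}. I
have not constructed the spin network version of the second constraint, which
depends on a choice of Hamiltonian. Theorems~\ref{exact} and \ref{best} do
restrict any such construction that keeps the operators of \eq{ops}. If the
resulting states have a sharp volume and lie in large blocks, they cannot be
annihilated by $C$. If they approximate $C=0$ and $Q=q$ at given large spins,
their relative error cannot fall below $(\Theta^{1/2}+o(1))\,\kappa^{1/3}$.

\end{document}
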